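\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ff}{\varphi}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\im}{Im}

\title{A sharp invariance principle for polynomials\\ in free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deya and Nourdin showed that the moments of a homogeneous sum of free random variables depend on the laws of these variables only through an error $O(\tau^{1/2})$, where $\tau$ is the largest influence. We replace $\tau^{1/2}$ by a smaller quantity $\rho$, built from operator norms, and we compare the laws themselves. In degree $d$, and for variables bounded by $K$, the quantile functions differ uniformly by at most $45\,dK\rho$. This is optimal up to the numerical constant. Under moment assumptions alone, we obtain the rate $d\rho$ in the Wasserstein distances of every finite order. The condition $\rho\to0$ is necessary as well as sufficient for invariance. As an application, the semicircular law is universal for mirror-symmetric kernels, which answers a question of Deya and Nourdin.
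\end{abstract}

\section{Introduction and background}

\textit{Motivation and main goal}.
This paper is about the following free version of the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}, proved in \cite[Theorem 1.3]{DN}. We call a family of non-commutative random variables \emph{standard} if its members are freely independent, centered and of unit variance. The letter $S$ always denotes a standard family of semicircular variables.

\begin{theorem}[Deya--Nourdin]\label{thmDN}
Fix $d\ge1$. Let $f_N:\{1,\dots,N\}^d\to\R$ satisfy:
\begin{enumerate}
\item[(i)] (mirror symmetry) $f_N(i_1,\dots,i_d)=f_N(i_d,\dots,i_1)$;
\item[(ii)] (vanishing on diagonals) $f_N(i_1,\dots,i_d)=0$ when two indices coincide;
\item[(iii)] (normalization) $\sum f_N(i_1,\dots,i_d)^2=1$.
\end{enumerate}
Put $Q_N(x)=\sum f_N(i_1,\dots,i_d)x_{i_1}\cdots x_{i_d}$ and $\tau_N=\max_i\Inf_i(f_N)$, where
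\[
\Inf_i(f_N)=\sum_{l=1}^d\ \sum_{i_1,\dots,i_d:\ i_l=i}f_N(i_1,\dots,i_d)^2 .
\]
Let $X$ and $Y$ be standard sequences whose absolute moments of each order are bounded. Then $\ff(Q_N(X)^m)-\ff(Q_N(Y)^m)=O(\tau_N^{1/2})$ for every $m\ge1$.
\end{theorem}

Together with the fourth moment theorem of \cite{KNPS}, it gives a free analogue \cite[Theorem 1.4]{DN} of the universality theorem of Nourdin, Peccati and Reinert \cite{NPR}.

\begin{theorem}[Deya--Nourdin]\label{thmDN2}
Let $d\ge2$, and suppose in addition that each $f_N$ is invariant under all permutations of its arguments. If $Q_N(S)$ converges in law to the semicircular distribution $\mathcal S(0,1)$, then so does $Q_N(X)$ for every identically distributed standard sequence $X$.
\end{theorem}

These statements raise three questions. How far apart are the laws of $Q_N(X)$ and $Q_N(Y)$, and their supports? Is $\tau_N\to0$, a condition taken from the commutative theory, the right one for free variables? And is mirror symmetry enough in Theorem \ref{thmDN2}? The last question is left open in \cite[Section 2]{DN}, where it is shown that a semicircular limit does not force $\tau_N\to0$ for such kernels. We shall answer all three by means of a single estimate.

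\medskip
\textit{The setting}.
Random variables are self-adjoint elements of a von Neumann algebra with a faithful normal tracial state $\ff$. We write $q_A:(0,1)\to\R$ for the quantile function of the law of $A$. The Wasserstein distances between the laws of $A$ and $B$ are
\[
W_p(A,B)=\|q_A-q_B\|_{L^p(0,1)},\qquad 1\le p\le\infty .
\]
The largest of them, $W_\infty$, also dominates the L\'evy and Prokhorov distances between the laws and the Hausdorff distance between the spectra.

A word $w=i_1\cdots i_k$ in the letters $1,\dots,N$ is \emph{reduced} if consecutive letters are distinct. The empty word is allowed. We set $w^*=i_k\cdots i_1$ and $x_w=x_{i_1}\cdots x_{i_k}$. A \emph{kernel of degree at most $d$} is a complex function $f$ on reduced words which vanishes on words of length greater than $d$ and satisfies $f(w^*)=\overline{f(w)}$. It defines the self-adjoint polynomial
\[
Q_f(x)=\sum_w f(w)x_w .
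\]
This covers the sums of Theorem \ref{thmDN}. However, $Q_f$ need not be homogeneous or normalized, and a variable may occur several times in a monomial.

Let $\cw_i$ be the set of reduced words of length at most $d-1$ that do not end with $i$. We introduce the Hermitian matrices $D_i$ and the number $\rho(f)$ given by
\begin{equation}\label{defrho}
D_i=\bigl(f(u\,i\,v^*)\bigr)_{u,v\in\cw_i},\qquad \rho(f)=\max_{1\le i\le N}\|D_i\|,
\end{equation}
where $\|\cdot\|$ is the operator norm. The influence $\Inf_i(f)$ is the squared Hilbert--Schmidt norm $\|D_i\|_\HS^2$. In the situation of Theorem \ref{thmDN} we therefore have
\[
\rho(f_N)\le\tau_N^{1/2}.
\]
We shall see that $\rho(f_N)$ may be of order $N^{-1/2}$ while $\tau_N=1$.

\medskip
\textit{Main results}.
From now on, $C$ is an absolute constant whose value may change from line to line. Any dependence on parameters is shown by subscripts.

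\begin{theorem}\label{main}
Let $f$ be a kernel of degree at most $d$, and let $X=(X_1,\dots,X_N)$ and $Y=(Y_1,\dots,Y_N)$ be standard families.
\begin{enumerate}
\item[(a)] With $K_i=\max(\|X_i\|,\|Y_i\|)$, one has
\[
W_\infty\bigl(Q_f(X),Q_f(Y)\bigr)\le45\,d\,\max_iK_i\|D_i\| .
\]
\item[(b)] Let $\gamma(t)$ be the largest of the numbers $\ff(X_i^4\mathbf 1_{\{|X_i|>t\}})$ and $\ff(Y_i^4\mathbf 1_{\{|Y_i|>t\}})$, $1\le i\le N$. Then, for every $t>0$,
\[
\Leb\bigl\{|q_{Q_f(X)}-q_{Q_f(Y)}|>Cd\rho(f)\,t\bigr\}\le C\,\frac{\gamma(t)}{t^2}.
\]
\end{enumerate}
\end{theorem}

The examples of Section \ref{secuniv} show that (a) is sharp up to the constant in every degree, and that the right-hand side of (b) is attained up to constants. The theorem also holds for kernels with values in $M_n(\C)$, with constants independent of $n$ (Section \ref{secmatrix}). Integrating (b) gives bounds in which the norms of the variables play no role.

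\begin{corollary}\label{corWp}
Let $\beta_r$ be the largest of the numbers $\ff(|X_i|^r)$ and $\ff(|Y_i|^r)$. If $r\ge4$ and $1\le p<r-2$, then
\begin{equation}\label{Wp}
W_p\bigl(Q_f(X),Q_f(Y)\bigr)\le C_{p,r}\,d\,\rho(f)\,\beta_r^{1/(r-2)} .
\end{equation}
If each of the two families is identically distributed, \eqref{Wp} also holds for $p>2$ and $r=p+2$. Moreover, Theorem \ref{thmDN} holds with $O(\rho(f_N))$ in place of $O(\tau_N^{1/2})$.
\end{corollary}

No moment of order $r<p+2$ suffices for the rate $\rho(f)$ in $W_p$. The next result shows that $\rho$ characterizes invariance.

\begin{theorem}\label{thmiff}
Fix $d$, and let $f_N$ be kernels of degree at most $d$ with $\sum_w|f_N(w)|^2=1$. Let $\varepsilon$ be a free sequence of Rademacher variables. The following are equivalent as $N\to\infty$:
\begin{enumerate}
\item[(A)] $\rho(f_N)\to0$;
\item[(B)] $W_2(Q_{f_N}(X),Q_{f_N}(Y))\to0$ for all standard sequences $X,Y$ with uniformly integrable squares;
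\item[(C)] the L\'evy distance between the laws of $Q_{f_N}(S)$ and $Q_{f_N}(\varepsilon)$ tends to $0$;
\item[(D)] $\ff(Q_{f_N}(S)^4)-\ff(Q_{f_N}(\varepsilon)^4)\to0$.
\end{enumerate}
\end{theorem}

Finally, full symmetry can be removed from Theorem \ref{thmDN2}.

\begin{theorem}\label{thmmirror}
Let $d\ge2$, and let $f_N$ satisfy only assumptions (i)--(iii) of Theorem \ref{thmDN}. Then
\begin{equation}\label{rho4}
\rho(f_N)^4\le\ff\bigl(Q_N(S)^4\bigr)-2 .
\end{equation}
Consequently, $Q_N(S)$ converges in law to $\mathcal S(0,1)$ if and only if $Q_N(X)$ does so for every standard sequence $X$ with uniformly integrable squares.
\end{theorem}

\textit{Related work}.
Simone \cite{Simone} extended Theorem \ref{thmDN} to joint moments and to Chebyshev sums, with the same error $O(\tau_N^{1/2})$. Further universal laws were found there and by Nourdin, Peccati, Poly and Simone \cite{NPPS}, in both cases for fully symmetric kernels.

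Much more is known for $d=1$. Convergence of the supports goes back to Bercovici and Voiculescu \cite{BV95}. Optimal bounds in the Kolmogorov distance under a third moment assumption are due to Chistyakov and G\"otze \cite{CG} and to Maejima and Sakuma \cite{MS}, and our results do not contain them. Mai and Speicher \cite{MaiS} and Banna and Mai \cite{BM} treat operator-valued sums, and polynomials in a fixed number of sums, by means of Cauchy transforms. The moment order $p+2$ is the one found by Rio \cite{Rio} and Bobkov \cite{Bobkov} in the classical central limit theorem. Universality of spectra for sums of independent random matrices is studied in \cite{BvH}.

The norms in \eqref{defrho} have appeared before in a different role. For homogeneous $f$, they correspond to the diagonal terms in the Khintchine inequality of Ricard and Xu \cite{RX}; see also \cite{JPX}. That inequality determines $\|Q_f(X)\|$ up to a factor depending on $d$, and it suggested the definition of $\rho$.

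\medskip
\textit{Organization of the paper}.
Section \ref{secuniv} derives the other results from Theorem \ref{main} and gives the examples of sharpness. Theorem \ref{main} itself is proved in Section \ref{secproof}.

\section{Free universality and sharpness}\label{secuniv}

\textit{Three known facts}.
Write $\|f\|_2^2=\sum_w|f(w)|^2$, and note that $\sum_i\|D_i\|_\HS^2\le d\|f\|_2^2$. If $f$ is supported by reduced words of length $k$, then $Q_f(S)$ is a Wigner integral of order $k$. The Haagerup--Bo\.zejko inequality \cite[Theorem 5.3.4]{BS} then reads
\begin{equation}\label{haag}
\|Q_f(S)\|\le(k+1)\|f\|_2 .
\end{equation}
Hence $\|Q_f(S)\|\le(d+1)^{3/2}\|f\|_2$ for any kernel of degree at most $d$.

Next, let $f$ satisfy (i)--(iii), and let $M_r$ be the $N^r\times N^{d-r}$ matrix with entries $f(i_1,\dots,i_d)$, whose rows are indexed by $(i_1,\dots,i_r)$. The expression of the fourth moment through contractions \cite[proof of Theorem 1.6]{KNPS} can be written as
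\begin{equation}\label{knps}
\ff\bigl(Q_f(S)^4\bigr)=2+\sum_{r=1}^{d-1}\|M_rM_r^*\|_\HS^2 .
\end{equation}
Lastly, $W_2(A,B)^2\le\ff((A-B)^2)$ for any two random variables $A$ and $B$, see \cite{BiV}.

\begin{proof}[Proof of Corollary \ref{corWp}]
By Theorem \ref{main}(b),
\begin{equation}\label{layer}
W_p\bigl(Q_f(X),Q_f(Y)\bigr)^p\le\bigl(Cd\rho(f)\bigr)^p\int_0^\infty pt^{p-1}\min\bigl(1,Ct^{-2}\gamma(t)\bigr)\dd t .
\end{equation}
For $r\ge4$ we have $\gamma(t)\le\beta_rt^{4-r}$, and \eqref{Wp} follows. In the identically distributed case, Fubini's theorem gives $\int_0^\infty t^{p-3}\gamma(t)\dd t\le2\beta_{p+2}/(p-2)$ for $p>2$, which is the second claim.

For the last claim, H\"older's inequality yields
\[
|\ff(A^m)-\ff(B^m)|\le m\,W_m(A,B)\bigl(\|q_A\|_m+\|q_B\|_m\bigr)^{m-1}.
\]
Take $A=Q_N(X)$ and $B=Q_N(Y)$. Then $W_m(A,B)=O(\rho(f_N))$. Moreover $\|q_A\|_m\le\|Q_N(S)\|+W_m(A,Q_N(S))$ is bounded, by \eqref{haag} and \eqref{Wp}, and the same holds for $B$.
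\end{proof}

For $p=2$ and identically distributed families, \eqref{layer} gives the rate $d\rho(f)$ with a constant depending on the moments of $X_1$ and $Y_1$ against $x^4\log(2+|x|)$. We do not know whether this logarithm can be removed. We also make no claim that the fourth moment is needed when $p<2$.

\begin{proof}[Proof of Theorem \ref{thmiff}]
Assume (A). Let $X_i^t$ be the variable $X_i\mathbf 1_{\{|X_i|\le t\}}$ after centering and normalization. By uniform integrability, for large $t$ we have $\|X_i^t\|\le4t$ and $c_i:=\ff(X_iX_i^t)\ge1-\delta_t$ for all $i$, where $\delta_t\to0$ as $t\to\infty$. For reduced words $u$ and $w=i_1\cdots i_k$, freeness gives $\ff(X_u^*X^t_w)=\mathbf 1_{\{u=w\}}c_{i_1}\cdots c_{i_k}$. Hence
\[
W_2\bigl(Q_{f_N}(X),Q_{f_N}(X^t)\bigr)^2\le\ff\bigl((Q_{f_N}(X)-Q_{f_N}(X^t))^2\bigr)\le2d\delta_t .
\]
The same applies to $Y$. We compare $X^t$ with $Y^t$ by Theorem \ref{main}(a), and let first $N$ and then $t$ tend to infinity. This proves (B).

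Clearly (B) implies (C). By \eqref{haag} and Theorem \ref{main}(a), the norms of $Q_{f_N}(S)$ and $Q_{f_N}(\varepsilon)$ are bounded, so (C) implies (D). Finally, (D) implies (A) because of the identity
\begin{equation}\label{fourth}
\ff\bigl(Q_f(S)^4\bigr)-\ff\bigl(Q_f(\varepsilon)^4\bigr)=\sum_i\Tr(D_i^4)\ge\rho(f)^4 ,
\end{equation}
which we prove after Lemma \ref{lemmix}. For fully symmetric kernels, an identity of this kind appears in \cite{NPPS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmirror}]
Since $f_N$ is homogeneous, the entry $D_i(u,v)$ vanishes unless the lengths of $u$ and $v$ add up to $d-1$. Thus $\|D_i\|$ is the largest norm of the blocks
\[
\bigl(f_N(u\,i\,v^*)\bigr)_{|u|=l-1,\ |v|=d-l},\qquad 1\le l\le d .
\]
Up to relabelling, the $l$th block is a submatrix of $M_l$ if $l\le d-1$, and of $M_{l-1}$ if $l\ge2$. As $\|M_r\|^4\le\|M_rM_r^*\|_\HS^2$, inequality \eqref{rho4} follows from \eqref{knps}.

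If $Q_N(S)$ converges in law to $\mathcal S(0,1)$, its fourth moment tends to $2$, because its norm is bounded. Then $\rho(f_N)\to0$, and Theorem \ref{thmiff} applies. The converse is trivial.
\end{proof}

\textit{Invariance with a large influence}.
The example of \cite[Section 2]{DN} is
\[
Q_N(x)=\frac1{\sqrt{2N-4}}\sum_{i=2}^{N-1}(x_ix_1x_{i+1}+x_{i+1}x_1x_i).
\]
Here $\Inf_1(f_N)=1$, so Theorem \ref{thmDN} gives no information. But $\sqrt{2N-4}\,D_1$ is the adjacency matrix of a path, padded with zeros, and $\sqrt{2N-4}\,\|D_i\|\le\sqrt2$ for $i\ge2$. Hence $\rho(f_N)\le2/\sqrt{2N-4}$. Invariance holds at the rate $N^{-1/2}$, although $x_1$ occurs in every monomial.

\medskip
\textit{Sharpness of Theorem \ref{main}(a)}.
Fix $d\ge1$ and $K\ge2$. Let $X$ be the standard family whose members take the two values $K$ and $-1/K$, so that $X_i^2=1+\kappa X_i$ with $\kappa=K-1/K$. Put
\[
U_k=(N-1)^{-k/2}\sum_{w\text{ reduced},\ |w|=k}X_w,\qquad b=\frac{\kappa}{\sqrt{N-1}},
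\]
and let $f$ be the kernel of $U_d$. The nonzero blocks of $D_i$ are constant matrices, and we find $\rho(f)=(N-1)^{-1/2}$.

The variables $U_k$, $k\ge1$, are orthogonal, they have the same variance $N/(N-1)$, and
\[
U_1^2=U_2+bU_1+\frac N{N-1},\qquad U_1U_k=U_{k+1}+bU_k+U_{k-1}\quad(k\ge2).
\]
The sums $U_n+\dots+U_{2n}$ are therefore approximate eigenvectors for multiplication by $U_1$, which shows that $b+2$ lies in the spectrum of $U_1$. The recursion also gives $U_k=p_k(U_1)$ for polynomials $p_k$, and it shows that $p_k(b+2)$ is affine in $k$. So the spectrum of $Q_f(X)=U_d$ contains
\[
p_d(b+2)=d+1+db-\frac{d-1}{N-1}.
\]
On the other hand, $\|Q_f(S)\|\le d+1+O(1/N)$ by \eqref{haag}. Consequently,
\[
\liminf_{N\to\infty}\frac{W_\infty(Q_f(X),Q_f(S))}{\rho(f)}\ge d\kappa\ge\frac34\,dK .
\]

Vanishing on all diagonals does not improve the bound. Let $g$ be the restriction of $f$ to the words with a repeated letter. For large $N$ we have $\|g\|_2\le d/\sqrt N$, and $\rho(g)^2\le d\|g\|_2^2/N$ because all letters play the same role. By \eqref{haag} and Theorem \ref{main}(a), both $\|Q_g(S)\|$ and $\|Q_g(X)\|$ are at most $d(d+1)/\sqrt N+O(1/N)$. Also $\rho(f-g)\le\rho(f)$, since $0\le f-g\le f$. For the kernel $f-g$, the lower limit above is thus at least $dK/2$ whenever $K\ge8(d+1)$.

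\medskip
\textit{Sharpness of Theorem \ref{main}(b)}.
Take $Q_f(x)=N^{-1/2}\sum_ix_i$ and $Y=S$, with $N$ large. Let $0<N\delta\le1/800$. Choose an identically distributed standard family such that $X_i$ equals $20\sqrt N$ on a spectral projection $e_i$ of trace $\delta$, and is bounded by $2$ on $1-e_i$. Theorem \ref{main}(a), applied to the variables $X_i(1-e_i)$ after centering and normalization, gives
\[
Q_f(X)\ge20B-3,\qquad B=e_1+\dots+e_N .
\]
The support projection of $B$ has trace at most $N\delta$, while $\ff(B)=N\delta$ and $\ff(B^2)\le2N\delta$. So $\ff(B\mathbf 1_{\{B>1/2\}})\ge N\delta/2$, and the Cauchy--Schwarz inequality gives $\ff(\mathbf 1_{\{B>1/2\}})\ge N\delta/8$. Hence
\[
\Leb\bigl\{|q_{Q_f(X)}-q_{Q_f(S)}|>4\bigr\}\ge N\delta/8 .
\]
When $t$ is a small fixed multiple of $\sqrt N$, the quantity $\gamma(t)/t^2$ is also of order $N\delta$, as claimed.

If we choose $\delta=(20\sqrt N)^{-r}$ with $r>2$, then $\beta_r$ stays bounded while $W_p^p\ge c_rN^{1-r/2}$ for some $c_r>0$. The rate $W_p=O(\rho(f))=O(N^{-1/2})$ therefore requires $r\ge p+2$.

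\section{Proof of Theorem \ref{main}}\label{secproof}

The Lindeberg method of \cite{DN} bounds the effect of the $i$th variable by $L^p$ norms of the part of $Q_f$ that contains it. These norms are of order $\Inf_i(f)^{1/2}$, so they cannot detect $\rho$. We shall instead represent $Q_f$, for each $i$, as a family of operators $T_i+xD_i$, where $x$ runs over the values of the $i$th variable. A Bessel inequality then controls the dependence of the resolvents on $x$, for all $i$ at once. It plays the role of the Ward identity in random matrix theory.

Throughout this section $f$ is fixed, and we write $Q=Q_f$ and $\rho=\rho(f)$. We may assume $\rho>0$, since otherwise $Q$ is constant.

\subsection{General strategy}

Part (a) is proved in Section \ref{secbounded}. Part (b) follows from it by truncation. The cost of truncating is estimated by the next proposition, whose proof is given in Section \ref{secmatch}.

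\begin{proposition}\label{propmatch}
Let $X$ and $Y$ be standard families with laws $(\mu_i)$ and $(\nu_i)$. Suppose that, for each $i$, the laws $\mu_i$ and $\nu_i$ have the same third moment, have fourth moments at most $M^2$, and satisfy $\int x^4\dd|\mu_i-\nu_i|\le\Gamma$. Then, for every $a\ge M\rho$,
\[
\int_0^1\bigl(|q_{Q(X)}(\alpha)-q_{Q(Y)}(\alpha)|-2a\bigr)_+\dd\alpha\le\frac{Cd\rho^2\Gamma}{a}.
\]
\end{proposition}

We thus need a truncation that preserves three moments. It is provided by a two-point Gauss quadrature.

\begin{lemma}\label{lemtrunc}
Let $t\ge2$ and $0<\delta\le1$. Let $\mu$ be a centered law of unit variance with $\int_{|x|>t}x^4\dd\mu\le\delta t^2$. Then there is a law $\mu'$ on $[-20t,20t]$, with the same first three moments as $\mu$, such that $\int x^4\dd|\mu-\mu'|\le4\delta t^2$. Both laws have fourth moment at most $2t^2$.
\end{lemma}

\begin{proof}
Let $J=[-t,t]$ and
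\[
\sigma=\delta\mu|_J+\mu|_{J^c}=\delta\mu+(1-\delta)\mu|_{J^c},
\]
so that $\sigma\le\mu$. We have $\int_{J^c}|x|^k\dd\mu\le\delta t^{k-2}$ for $0\le k\le4$. Hence $\int x^4\dd\mu\le2t^2$, and
\[
\delta\le\sigma(\R)\le\frac{5\delta}4,\qquad\Bigl|\int x\dd\sigma\Bigr|\le\frac\delta2,\qquad\int x^2\dd\sigma\ge\delta,\qquad\int|x|^k\dd\sigma\le2\delta t^{k-2}\quad(k=2,3,4).
\]
The mean $m$, the variance $b$ and the third central moment $c$ of $\sigma/\sigma(\R)$ therefore satisfy $|m|\le\frac12$, $\frac12\le b\le2$ and $|c|\le9t$.

There is a positive measure $\sigma'$ with the same moments of orders $0,\dots,3$ as $\sigma$, carried by the two roots of
\[
P(x)=(x-m)^2-\frac cb(x-m)-b .
\]
These roots have modulus at most $|m|+|c|/b+\sqrt b\le20t$. Since $x^4-P(x)^2$ has degree at most $3$, we have $\int x^4\dd\sigma'=\int(x^4-P^2)\dd\sigma\le\int x^4\dd\sigma$. The law $\mu'=\mu-\sigma+\sigma'$ has all the required properties.
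\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose first that $t\ge2$, and put $\delta=\gamma(t)/t^2$. If $\delta>1$ there is nothing to prove, and if $\delta=0$ the claim follows from (a). Otherwise, let $X'$ and $Y'$ be standard families with the laws given by Lemma \ref{lemtrunc}. Part (a) yields $W_\infty(Q(X'),Q(Y'))\le900\,d\rho t$.

Apply Proposition \ref{propmatch} to $X$ and $X'$, with $M=2t$, $\Gamma=4\delta t^2$ and $a=2d\rho t$. By Markov's inequality,
\[
\Leb\bigl\{|q_{Q(X)}-q_{Q(X')}|>3a\bigr\}\le Cd\rho^2\Gamma/a^2\le C\delta .
\]
The same holds for $Y$ and $Y'$. So $|q_{Q(X)}-q_{Q(Y)}|\le912\,d\rho t$ outside a set of measure at most $C\delta$.

For $\frac12<t<2$, we use the case $t=2$ and enlarge $C$. For $t\le\frac12$ the claim is trivial, because $\gamma(t)\ge1-t^4\ge t^2$.
\end{proof}

\subsection{Isolating one variable}\label{secpencil}

Let $Z=(Z_1,\dots,Z_N)$ be a standard family with laws $\mu_1,\dots,\mu_N$, and let $\cm$ be the von Neumann algebra that it generates. Denote by $H_j$ the space of centered functions in $L^2(\mu_j)$. We recall Voiculescu's description of $L^2(\cm)$, see \cite{VDN}. Taking products identifies
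\[
L^2(\cm)=\C1\oplus\bigoplus_{j_1\cdots j_k\text{ reduced},\ k\ge1}H_{j_1}\otimes\dots\otimes H_{j_k}.
\]
Let $\ck_i$ be the sum of $\C1$ and of the summands with $j_k\ne i$. The map $\xi\otimes g\mapsto\xi\,g(Z_i)$ is then a unitary identification
\begin{equation}\label{ident}
L^2(\mu_i;\ck_i)=\ck_i\otimes L^2(\mu_i)\simeq L^2(\cm).
\end{equation}

The vectors $Z_u$, $u\in\cw_i$, are orthonormal in $\ck_i$. Let $E_i$ be the projection of $\ck_i$ onto their span. We regard $D_i$ as the finite rank operator
\[
D_i=\sum_{u,v\in\cw_i}f(u\,i\,v^*)\,|Z_u\rangle\langle Z_v|
\]
on $\ck_i$, so that $D_i=E_iD_iE_i$. The symbol $\Tr$ denotes the usual, unnormalized trace.

\begin{lemma}\label{lempencil}
There is a bounded self-adjoint operator $T_i$ on $\ck_i$ such that, under \eqref{ident}, left multiplication by $Q(Z)$ becomes multiplication by the function $x\mapsto T_i+xD_i$. For $h$ continuous and $\eta$ bounded and measurable, one has
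\begin{equation}\label{traceformula}
\sum_{u,v\in\cw_i}f(u\,i\,v^*)\,\ff\bigl(h(Q(Z))\,Z_u\,\eta(Z_i)\,Z_v^*\bigr)=\int\eta(x)\Tr\bigl(D_i\,h(T_i+xD_i)\bigr)\dd\mu_i(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be the projection onto $\C1$. For $j\neq i$, left multiplication by $Z_j$ preserves $\ck_i$, and we call $\ell_j$ its restriction. Left multiplication by $Z_i$ preserves $\ck_i\ominus\C1$, and we call $\ell_i$ the restriction of $Z_i(1-e)$ to $\ck_i$. All these operators are self-adjoint. Left and right multiplications commute, so under \eqref{ident} the variable $Z_j$ acts as $\ell_j$ for $j\ne i$, while $Z_i$ acts as $\ell_i+xe$. Note that $\ell_u1=Z_u$ for every $u\in\cw_i$.

Now expand $Z_w$ in powers of $x$, for a reduced word $w$ of length at most $d$. A term with two or more factors $xe$ contains $e\ell_ue$ for some nonempty $u\in\cw_i$. It vanishes because $\ff(Z_u)=0$. The terms with exactly one factor $xe$ correspond to the decompositions $w=u\,i\,v^*$, and they equal $x\,\ell_ue\ell_v^*=x\,|Z_u\rangle\langle Z_v|$. This proves the first claim, with $T_i=\sum_wf(w)\ell_w$.

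By traciality,
\[
\ff\bigl(h(Q(Z))Z_u\eta(Z_i)Z_v^*\bigr)=\bigl\langle Z_v,h(Q(Z))Z_u\eta(Z_i)\bigr\rangle=\int\eta(x)\bigl\langle Z_v,h(T_i+xD_i)Z_u\bigr\rangle\dd\mu_i(x).
\]
Summing over $u$ and $v$ gives \eqref{traceformula}.
\end{proof}

For $z\in\C\setminus\R$ and $x\in\R$, set
\[
R=(z-Q(Z))^{-1},\qquad R_{i,x}=(z-T_i-xD_i)^{-1},\qquad\widehat R_i=\int R_{i,x}\dd\mu_i(x).
\]
We shall often use the resolvent identity
\begin{equation}\label{resolvent}
R_{i,x}-R_{i,x'}=(x-x')R_{i,x}D_iR_{i,x'} .
\end{equation}

\begin{lemma}\label{lembessel}
One has
\[
\sum_{i=1}^N\int\bigl\|(R_{i,x}-\widehat R_i)E_i\bigr\|_\HS^2\dd\mu_i(x)\le d\,\ff(R^*R).
\]
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the projection of $L^2(\cm)$ onto $\ck_i^\perp$, which is the sum of the summands indexed by words ending with $i$. Under \eqref{ident}, $\Pi_i$ subtracts the mean with respect to $\mu_i$, and for $u\in\cw_i$ the vector $RZ_u$ is the function $x\mapsto R_{i,x}Z_u$. The left-hand side therefore equals
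\[
\sum_i\sum_{u\in\cw_i}\|\Pi_i(RZ_u)\|^2_{L^2(\cm)} .
\]

Since $u^*$ does not begin with $i$, the map $V_{i,u}:\ck_i^\perp\to L^2(\cm)$, $\xi\mapsto\xi Z_u^*$, only appends tensor factors. It is an isometry, its range lies in the summands indexed by words ending with $i\,u^*$, and $V_{i,u}^*R=\Pi_i(RZ_u)$. When the length of $u$ is fixed, different pairs $(i,u)$ give orthogonal ranges. By Bessel's inequality, each of the lengths $0,\dots,d-1$ contributes at most $\ff(R^*R)$.
\end{proof}

\subsection{Bounded variables}\label{secbounded}

The following estimate is the main step. Its constant does not depend on $\im z$, and this is what leads to a bound in $W_\infty$.

\begin{proposition}\label{propspeed}
Let $\eta_1,\dots,\eta_N$ be real functions with
\[
\int\eta_i\dd\mu_i=\int x\,\eta_i(x)\dd\mu_i(x)=0,\qquad\int\eta_i^2\dd\mu_i\le1 .
\]
Suppose that $\|Z_i\|\le L_i$ and $|\eta_i|\le L_i$. Then, for all $z\in\C\setminus\R$,
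\[
\sum_i\Bigl|\int\eta_i(x)\Tr\bigl(D_iR_{i,x}^*R_{i,x}\bigr)\dd\mu_i(x)\Bigr|\le20\,d\,\Bigl(\max_iL_i\|D_i\|\Bigr)\ff(R^*R).
\]
\end{proposition}

\begin{proof}
Define
\[
\omega_i(x)=\max\bigl\{\|(R_{i,x}-\widehat R_i)E_i\|_\HS,\ \|(R_{i,x}^*-\widehat R_i^*)E_i\|_\HS\bigr\}.
\]
Lemma \ref{lembessel}, used at $z$ and at $\bar z$, gives $\sum_i\int\omega_i^2\dd\mu_i\le2d\,\ff(R^*R)$. We now fix $i$ and drop it from the notation. With $g(x)=\Tr(DR_x^*R_x)$, it suffices to prove that
\begin{equation}\label{onesite}
\Bigl|\int\eta g\dd\mu\Bigr|\le10\,L\|D\|\int\omega^2\dd\mu .
\end{equation}

\emph{Step 1: a three-point inequality.}
For a function $k$, let $\Delta_k(x_1,x_2,x_3)$ be the determinant with rows $(1,x_a,k(x_a))$, $a=1,2,3$. At distinct points, it is the second divided difference $k[x_1,x_2,x_3]$ multiplied by $(x_2-x_1)(x_3-x_1)(x_3-x_2)$. We abbreviate $R_{x_a}$, $\omega(x_a)$ and $\eta(x_a)$ to $R_a$, $\omega_a$ and $\eta_a$.

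With $y=\im z$, we have $R_x-R_x^*=-2\mathrm iyR_x^*R_x$. By \eqref{resolvent}, the second divided difference of $x\mapsto R_x$ is $R_1DR_2DR_3$, and similarly for $x\mapsto R_x^*$. Hence
\[
-2\mathrm iy\,g[x_1,x_2,x_3]=\Tr(DR_1DR_2DR_3)-\Tr(DR_1^*DR_2^*DR_3^*).
\]
We telescope this difference, changing one resolvent at a time. The factor $-2\mathrm iy$ cancels. By cyclicity of the trace, $g[x_1,x_2,x_3]$ is then a sum of three terms
\[
\Tr\bigl(R_a^*R_aDR_b'DR_c'D\bigr)=\Tr\bigl((R_aDR_b'E)\,D\,(ER_c'DR_a^*)\bigr),
\]
one for each cyclic permutation $(a,b,c)$ of $(1,2,3)$. Here $R_b'\in\{R_b,R_b^*\}$ and $R_c'\in\{R_c,R_c^*\}$.

Because $R_a$ is normal, $\|R_aB\|_\HS=\|R_a^*B\|_\HS$ for every Hilbert--Schmidt operator $B$. Thus \eqref{resolvent}, used at $z$ if $R_b'=R_b$ and at $\bar z$ if $R_b'=R_b^*$, gives
\[
|x_a-x_b|\,\|R_aDR_b'E\|_\HS\le\omega_a+\omega_b .
\]
Taking adjoints, we also get $|x_a-x_c|\,\|ER_c'DR_a^*\|_\HS\le\omega_a+\omega_c$. Therefore
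\begin{equation}\label{threepoint}
|\Delta_g|\le\|D\|\sum_{(a,b,c)\text{ cyclic}}|x_b-x_c|\,(\omega_a+\omega_b)(\omega_a+\omega_c).
\end{equation}
This also holds when two points coincide, since then $\Delta_g=0$.

\emph{Step 2: integration.}
Let $x_1,x_2,x_3$ be classically independent with law $\mu$. By Andr\'eief's identity, $\mathbb E[\Delta_\eta\Delta_g]$ is $3!$ times the determinant of the matrix of inner products of $(1,x,\eta)$ with $(1,x,g)$ in $L^2(\mu)$. The functions $1$ and $x$ are orthonormal, and $\eta$ is orthogonal to both. So this determinant is $\int\eta g\dd\mu$. By \eqref{threepoint} and symmetry,
\begin{equation}\label{andreief}
\Bigl|\int\eta g\dd\mu\Bigr|\le\frac{\|D\|}2\,\mathbb E\bigl[|\Delta_\eta|\,|x_2-x_3|\,(\omega_1+\omega_2)(\omega_1+\omega_3)\bigr].
\end{equation}

In the expansion
\[
\Delta_\eta=(x_2\eta_3-x_3\eta_2)-x_1(\eta_3-\eta_2)+\eta_1(x_3-x_2),
\]
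the three expressions in parentheses are orthogonal, and each has second moment at most $2$. Since $L\ge1$, it follows that
\[
\mathbb E[\Delta_\eta^2\mid x_1]\le2(1+x_1^2+\eta_1^2)\le6L^2,\qquad\mathbb E[\Delta_\eta^2]\le6 .
\]
Now expand the product in \eqref{andreief}. For the term with $\omega_1^2$, we use the Cauchy--Schwarz inequality conditionally on $x_1$, and obtain the bound $2\sqrt3\,L\int\omega^2\dd\mu$. Each of the three other terms contains $\omega_a\omega_b$ with $a\ne b$. Using $|x_2-x_3|\le2L$ and the Cauchy--Schwarz inequality, we bound it by $2\sqrt6\,L\int\omega^2\dd\mu$. As $\sqrt3+3\sqrt6<10$, this proves \eqref{onesite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The statement only involves the laws of $Q(X)$ and $Q(Y)$, so we may assume that the $2N$ variables are free. For $0\le\theta\le\pi/2$, consider the usual rotation
\[
Z_i=X_i\cos\theta+Y_i\sin\theta,\qquad\dot Z_i=-X_i\sin\theta+Y_i\cos\theta .
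\]
Write $Q_\theta=Q(Z)$, and let $\dot Q_\theta$ be its derivative in $\theta$. For each $\theta$ the family $Z$ is standard. Moreover $\ff(\dot Z_i)=\ff(\dot Z_iZ_i)=0$ and $\ff(\dot Z_i^2)=1$.

Let $\eta_i(Z_i)$ be the conditional expectation of $\dot Z_i$ onto the von Neumann algebra generated by $Z_i$. The assumptions of Proposition \ref{propspeed} hold with $L_i=\sqrt2K_i$. The variable $\dot Z_i-\eta_i(Z_i)$ is orthogonal to $\C1\oplus H_i$ by definition. It is orthogonal to all other summands of $L^2(\cm)$ because the pairs $(X_j,Y_j)$ are free. Hence $\ff(A\dot Z_i)=\ff(A\,\eta_i(Z_i))$ for all $A\in\cm$.

The Leibniz rule gives $\dot Q_\theta=\sum_i\sum_{u,v\in\cw_i}f(u\,i\,v^*)Z_u\dot Z_iZ_v^*$. By \eqref{traceformula} and Proposition \ref{propspeed}, we obtain
\begin{equation}\label{speed}
\bigl|\ff\bigl(k(Q_\theta)\dot Q_\theta\bigr)\bigr|\le c\,\ff\bigl(k(Q_\theta)\bigr),\qquad c=20\sqrt2\,d\max_iK_i\|D_i\|,
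\end{equation}
whenever $k(s)=|z-s|^{-2}$ with $\im z>0$. These functions are multiples of Poisson kernels. A bounded continuous function is the locally uniform limit of its Poisson integrals, so \eqref{speed} holds for every continuous $k\ge0$.

If $h$ is nondecreasing and of class $C^1$, we deduce that
\[
\frac{\mathrm d}{\mathrm d\theta}\ff\bigl(h(Q_\theta-c\theta)\bigr)=\ff\bigl(h'(Q_\theta-c\theta)(\dot Q_\theta-c)\bigr)\le0 .
\]
The equality is clear for polynomials, and extends to $h$ by approximation in $C^1$ on a compact interval. Thus the law of $Q(Y)-c\pi/2$ is stochastically dominated by that of $Q(X)$. In other words, $q_{Q(Y)}\le q_{Q(X)}+c\pi/2$. We conclude by exchanging $X$ and $Y$, and by noting that $10\sqrt2\,\pi<45$.
\end{proof}

\subsection{Laws with three common moments}\label{secmatch}

We now interpolate between the laws rather than between the variables. Let $X$ and $Y$ be standard families with laws $(\mu_i)$ and $(\nu_i)$. For $0\le\lambda\le1$, let $Z^\lambda$ be a standard family with laws $\mu_i^\lambda=(1-\lambda)\mu_i+\lambda\nu_i$, and let $T_i^\lambda$ be the operators given by Lemma \ref{lempencil}. By construction, their norms are bounded uniformly in $\lambda$.

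\begin{lemma}\label{lemmix}
Let $h$ be a polynomial, or let $h(s)=\log(z-s)$ with $\im z>0$. Then
\begin{equation}\label{mix}
\ff\bigl(h(Q(Y))\bigr)-\ff\bigl(h(Q(X))\bigr)=\int_0^1\sum_i\int\Lambda_i^\lambda(x)\dd(\nu_i-\mu_i)(x)\dd\lambda,
\end{equation}
where $\Lambda_i^\lambda(x)=\int_0^x\Tr\bigl(D_i\,h'(T_i^\lambda+sD_i)\bigr)\dd s$.
\end{lemma}

\begin{proof}
Let $h$ be a polynomial. For free variables $Z_1,\dots,Z_N$, centered or not, $\ff(h(Q(Z)))$ is a fixed polynomial $\Phi$ in the moments $m_{i,k}=\ff(Z_i^k)$, $k\ge1$. Put
\[
P_i(x)=\sum_{k\ge1}\frac{\partial\Phi}{\partial m_{i,k}}\,x^k .
\]
By the chain rule, \eqref{mix} holds with $\Lambda_i^\lambda$ replaced by $P_i$, evaluated at the moments of $Z^\lambda$. It remains to show that, for a standard family $Z$,
\begin{equation}\label{Pprime}
P_i'(x)=\Tr\bigl(D_i\,h'(T_i+xD_i)\bigr),\qquad x\in\R .
\end{equation}

Replace $Z_i$ by $Z_i+s\eta(Z_i)$, where $\eta$ is a real polynomial, and differentiate $\ff(h(Q(Z)))$ at $s=0$. The chain rule gives $\ff(\eta(Z_i)P_i'(Z_i))$. The Leibniz rule gives the left-hand side of \eqref{traceformula}, with $h'$ in place of $h$. Hence the two polynomials in \eqref{Pprime} agree on the spectrum of $Z_i$. This proves \eqref{Pprime} when the spectrum is infinite. The construction of $T_i$ shows that the coefficients of both sides are polynomials in the moments $m_{j,k}$. So the general case follows by mixing the law of $Z_i$ with a vanishing proportion of $\mathcal S(0,1)$.

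For $h(s)=\log(z-s)$ and large $|z|$, identity \eqref{mix} follows by expanding $h$ in a power series. The functions $z\mapsto\Lambda_i^\lambda(x)$ are analytic in the upper half-plane, and bounded by $|x|\Tr|D_i|/\im z$. They depend continuously on $(\lambda,x)$ for large $|z|$, hence for every $z$ by Vitali's theorem. Both sides of \eqref{mix} are therefore analytic in $z$, and the identity extends to the whole half-plane.
\end{proof}

For $h(s)=s^4$, the function $\Lambda_i^\lambda(x)$ equals $\Tr(D_i^4)x^4$ plus a polynomial of degree at most $3$. The semicircular and Rademacher laws share their first three moments, and their fourth moments differ by $1$. This proves \eqref{fourth}.

\begin{proof}[Proof of Proposition \ref{propmatch}]
Let $G$ be the distribution function of $Q(X)$ minus that of $Q(Y)$. Let $p_y(s)=y/(\pi(s^2+y^2))$ be the Poisson kernel. For $z=s+\mathrm iy$ and $h=\log(z-\cdot)$, the imaginary part of the left-hand side of \eqref{mix} is $\pi(G*p_y)(s)$. In the first two steps, we fix $z$ and $\lambda$ and use the notation of Section \ref{secpencil} for the family $Z^\lambda$.

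\emph{Step 1: the perturbation determinant.}
Let $A_i$ and $B_{i,x}$ be the restrictions of $D_iR_{i,0}$ and $D_iR_{i,x}$ to the finite-dimensional range of $E_i$. Let $(\zeta_j)$ be the eigenvalues of $A_i$, counted with algebraic multiplicity. By \eqref{resolvent} we have $B_{i,x}=A_i+xA_iB_{i,x}$, so that $(1-xA_i)(1+xB_{i,x})=1$. Hence $1-x\zeta_j\ne0$ for all real $x$, and $\Tr(D_iR_{i,x})=\sum_j\zeta_j/(1-x\zeta_j)$. Integrating, we find
\[
\Lambda_i^\lambda(x)=\sum_j\log(1-x\zeta_j),
\]
with the principal branch of the logarithm. For all $w\in\C\setminus[1,\infty)$,
\[
\Bigl|\im\Bigl(\log(1-w)+w+\frac{w^2}2+\frac{w^3}3\Bigr)\Bigr|\le C|w|^4 .
\]
Indeed, this follows from Taylor's formula if $|w|\le\frac12$, and from $|\im\log(1-w)|\le\pi$ otherwise.

The measure $\nu_i-\mu_i$ annihilates polynomials of degree at most $3$. Schur's inequality gives $\sum_j|\zeta_j|^4\le\|A_i^2\|_\HS^2$. Therefore
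\begin{equation}\label{quartic}
\Bigl|\im\int\Lambda_i^\lambda\dd(\nu_i-\mu_i)\Bigr|\le C\Gamma\sum_j|\zeta_j|^4\le C\Gamma\rho^2\,\|R_{i,0}D_iR_{i,0}E_i\|_\HS^2 .
\end{equation}

\emph{Step 2: summation over $i$.}
Let $J=[-2M,2M]$. By \eqref{resolvent} and $D_i=E_iD_i$,
\[
R_{i,0}D_iR_{i,0}E_i=(1-xR_{i,0}D_i)\,\bigl(R_{i,x}D_iR_{i,x'}E_i\bigr)\,(1-x'D_iR_{i,0})E_i .
\]
Since $\|R_{i,0}\|\le1/y$ and $M\rho\le a$, we get for $x,x'\in J$
\begin{equation}\label{transfer}
|x-x'|\,\|R_{i,0}D_iR_{i,0}E_i\|_\HS\le(1+2a/y)^2\,\|(R_{i,x}-R_{i,x'})E_i\|_\HS .
\end{equation}

The law $\mu=\mu_i^\lambda$ is centered, has unit variance, and has fourth moment at most $M^2$. In particular $M\ge1$. It follows that $\mu(J)\ge\frac34$, $\int_Jx^2\dd\mu\ge\frac34$ and $|\int_Jx\dd\mu|\le\frac18$. Thus
\[
\frac12\iint_{J\times J}(x-x')^2\dd\mu(x)\dd\mu(x')\ge\frac9{16}-\frac1{64}\ge\frac12 .
\]
On the other hand,
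\[
\frac12\iint\|(R_{i,x}-R_{i,x'})E_i\|_\HS^2\dd\mu(x)\dd\mu(x')=\int\|(R_{i,x}-\widehat R_i)E_i\|_\HS^2\dd\mu(x).
\]
Squaring \eqref{transfer}, integrating, and applying Lemma \ref{lembessel}, we obtain
\[
\sum_i\|R_{i,0}D_iR_{i,0}E_i\|_\HS^2\le2d\,(1+2a/y)^4\,\ff(R^*R).
\]
For each $\lambda$, the integral of $\ff(R^*R)$ over $s=\operatorname{Re}z\in\R$ equals $\pi/y$. Together with \eqref{mix} and \eqref{quartic}, this gives
\begin{equation}\label{poisson}
\|G*p_y\|_{L^1(\R)}\le\frac{Cd\rho^2\Gamma}{y}\Bigl(1+\frac{2a}y\Bigr)^4,\qquad y>0 .
\end{equation}

\emph{Step 3: a compactly supported kernel.}
Fix a smooth probability density $\psi$ supported in $[-1,1]$. Multiply its Fourier transform $\hat\psi$ by the identity
\[
1=e^{-|\xi|}\sum_{k=0}^5\frac{|\xi|^k}{k!}+\frac1{5!}\int_0^1y^5\xi^6e^{-y|\xi|}\dd y .
\]
Since $\hat p_y(\xi)=e^{-y|\xi|}$, we get
\[
\psi=\chi*p_1-\frac1{5!}\int_0^1y^5\,\psi^{(6)}*p_y\dd y,\qquad\hat\chi(\xi)=\hat\psi(\xi)\sum_{k=0}^5\frac{|\xi|^k}{k!} .
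\]
Here $\chi$ is integrable, because $\hat\chi$ and its weak derivative are square integrable. Put $\psi_a(s)=\psi(s/a)/a$. Rescaling the last identity and using \eqref{poisson}, we find
\begin{equation}\label{compact}
\|G*\psi_a\|_1\le C\|G*p_a\|_1+C\int_0^1y^5\|G*p_{ay}\|_1\dd y\le\frac{Cd\rho^2\Gamma}a .
\end{equation}

\emph{Step 4: quantiles.}
Write $q=q_{Q(X)}$ and $\tilde q=q_{Q(Y)}$, and let $\Psi$ be the distribution function of $\psi_a$. Then
\[
(G*\psi_a)(s)=\int_0^1\bigl[\Psi(s-q(\alpha))-\Psi(s-\tilde q(\alpha))\bigr]\dd\alpha .
\]
Suppose that $q(\alpha_0)\le s-a$ and $\tilde q(\alpha_0)\ge s+a$ for some $\alpha_0$. By monotonicity, the first term of the integrand is $1$ for $\alpha\le\alpha_0$, and the second is $0$ for $\alpha\ge\alpha_0$. So the integrand is nonnegative everywhere, and it equals $1$ at every such $\alpha_0$. The same argument applies with $q$ and $\tilde q$ exchanged. Hence
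\[
|(G*\psi_a)(s)|\ge\Leb\bigl\{\alpha:\ [s-a,s+a]\text{ lies between }q(\alpha)\text{ and }\tilde q(\alpha)\bigr\}.
\]
The integral of the right-hand side over $s$ is $\int_0^1(|q-\tilde q|-2a)_+\dd\alpha$. The proposition now follows from \eqref{compact}, and the proof of Theorem \ref{main} is complete.
\end{proof}

\subsection{Matrix coefficients}\label{secmatrix}

Suppose that $f$ takes values in $M_n(\C)$ and satisfies $f(w^*)=f(w)^*$. Put $Q_f(X)=\sum_wf(w)\otimes X_w$, take laws with respect to $\frac1n\Tr\otimes\ff$, and read $D_i$ in \eqref{defrho} as a block matrix. Then Theorem \ref{main} and \eqref{Wp} hold with the same constants.

To see this, replace $\ck_i$ by $\C^n\otimes\ck_i$ and $E_i$ by $1\otimes E_i$. Lemmas \ref{lempencil} and \ref{lemmix} hold with the same proofs, with $\Tr\otimes\ff$ in place of $\ff$ and with the coefficients $f(u\,i\,v^*)$ of \eqref{traceformula} placed inside the trace. So does Lemma \ref{lembessel}, on applying Bessel's inequality to each entry of $R$. The remaining estimates use only these lemmas and the operator norms of the $D_i$. Both sides of \eqref{speed} and of \eqref{poisson} acquire a factor $n$, which cancels.

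For instance, let $A_0,\dots,A_N$ be Hermitian matrices of any size, and let $X$ be a standard family. Then the spectra of $A_0\otimes1+\sum_iA_i\otimes X_i$ and $A_0\otimes1+\sum_iA_i\otimes S_i$ are within Hausdorff distance $45\max_{i\ge1}\|A_i\|\max(\|X_i\|,2)$.

\end{document}
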